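\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newenvironment{proof}{\noindent\textbf{Proof.~}}{\hfill$\square$\medskip}

\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cR}{{\cal R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\ox}{\otimes}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}
\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}

\begin{document}

\title{Splitting of bipartite states having no secret key,\\
and secrecy of entangled states of low rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

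\begin{abstract}
Some bound entangled states yield a secret key, and it has recently been found that others do not. We prove a structure theorem for all bipartite states having zero distillable key. Such a state is a sum of local filterings of itself, the ranks of the summands add up, and a summand with local ranks $M$ and $N$ has rank at least $M+N-1$. Consequently, every extreme state with positive partial transpose (PPT), local ranks $M,N$ and rank at most $M+N-2$ yields a secret key. This answers a question of Chen and \DJ{}okovi\'c for all extreme states of these ranks.

We also show that entanglement is equivalent to positive distillable key for all states of rank at most four, and for all good states of rank at most $M+N-2$. In particular, the bound entangled state of every two-qutrit unextendible product basis yields a key. The bound for good states is optimal up to an additive constant: for all $M,N>2$ there are good entangled states of rank at most $M+N+5$ having no key.
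\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\cH=\cH_A\ox\cH_B$ be the Hilbert space of a bipartite system, where $\cH_A$ and $\cH_B$ have finite dimensions $M$ and $N$. The ranks of the reduced operators $\rho_A$ and $\rho_B$ are the {\em local ranks} of a state $\rho$. If they are $k$ and $l$, we call $\rho$ a {\em $k\times l$ state}. A state is {\em PPT} if its partial transpose is positive semidefinite, and {\em NPT} otherwise. The extreme points of the convex set of PPT states are the {\em extreme states}, and $\cE_r^{M,N}$ denotes the set of extreme $M\times N$ states of rank $r$. Apart from the pure product states, they are all entangled.

No PPT state can be distilled into pure entangled states \cite{hhh98}, so it is natural to ask what its entanglement can be used for. The most important candidate is cryptography. The {\em distillable key} $K_D(\rho)$ is the optimal rate at which two parties can extract secret bits from copies of $\rho$ by local operations and two-way public communication, when the eavesdropper holds a purification. It vanishes on separable states. Horodecki, Horodecki, Horodecki and Oppenheim \cite{hhho05} discovered PPT states with $K_D>0$, and smaller examples were constructed in \cite{hphh08,oss14}.

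Whether every entangled state has a key remained open until 2026. A PPT counterexample was given in \cite{openai}. Soon afterwards Faisal \cite{faisal} found undistillable NPT states, and these have no key either \cite{faisal,blakaj,jl}. Thus entanglement and secrecy are different resources, and the problem is now to determine when they agree.

We approach this problem through the rank. An entangled $M\times N$ state of rank at most $\max(M,N)$ is distillable \cite{hstt03,hlvc00,cd11}, and so is an NPT state of rank at most four \cite{cd16}. These states have a key, but none of them is bound entangled. A distinguished class of bound entangled states occurs at rank $M+N-2$. Leinaas, Myrheim and Sollid \cite{lms10} found numerically that, for $M,N>2$, this is the lowest rank of an extreme $M\times N$ state. Chen and \DJ{}okovi\'c \cite{cd13} proved that $\cE_{M+N-2}^{M,N}\ne\emptyset$ for all $M,N>2$. The first of these sets, $\cE_4^{3,3}$, consists of the states obtained from two-qutrit unextendible product bases (UPB) \cite{bdm99} by invertible local operators \cite{cd11jmp,skowronek}.

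In \cite[Problem 3]{cd13} it is asked whether a key can be distilled from an entangled extreme state. The two-qutrit state later found by Ozols, Smith and Smolin \cite{oss14} has rank four, so this can happen. To our knowledge, however, a key has been obtained from bound entanglement only for particular states and families, mostly designed for that purpose. We shall prove that at rank $M+N-2$ it can always be obtained from an extreme state.

This follows from a structure theorem which has no hypothesis on the rank or on the partial transpose. In Theorem \ref{thm:main} we show that every state $\rho$ with $K_D(\rho)=0$ can be written as
\begin{equation}
\label{eq:intro}
\rho=\sum_{i=1}^k\rho_i,\qquad
\rho_i=(A_i\ox B_i)\,\rho\,(A_i\ox B_i)^\dag,\qquad
\rank\rho=\sum_{i=1}^k\rank\rho_i,
\end{equation}
in such a way that the local ranks $M_i,N_i$ of each $\rho_i$ satisfy
\begin{equation}
\label{eq:intro2}
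\rank\rho_i\ge M_i+N_i-1 .
\end{equation}
For separable states this type of bound is known. Lovitz and Petrov \cite{lp23} proved that a set of product vectors with local spans of dimensions $M$ and $N$ either splits into two parts with independent spans, or spans at least $M+N-1$ dimensions. This is the bipartite case of the splitting theorem behind their generalization of Kruskal's theorem. Related results are the version of Kneser's theorem for products of linear codes \cite{mz15} and the description of Hadamard products of linear spaces \cite{bernstein}. All of them start from a given list of product vectors. In our setting there is no such list, and its role is taken over by the absence of a key.

To describe the applications we need a notion from \cite{cd13}. The product vectors form the Segre variety in the projective space of $\cH$. The state $\rho$ is {\em good} if its kernel either misses this variety, or meets it generically transversely and in the expected dimension. Generic states of every rank are good. We obtain the following results.

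(a) Every $\rho\in\cE_r^{M,N}$ with $r\le M+N-2$, good or not, has $K_D(\rho)>0$ (Theorem \ref{thm:extreme}).

(b) A good state of rank at most $M+N-2$, PPT or not, has a key if and only if it is entangled (Theorem \ref{thm:good}). For all $M,N>2$ this becomes false if $M+N-2$ is replaced by $M+N+5$ (Theorem \ref{thm:threshold}).

(c) In any dimensions, a state of rank at most four has a key if and only if it is entangled (Corollary \ref{cor:four}). This covers the Tiles and Pyramid states of \cite{bdm99}.

In (a) and (b) the key is obtained by measuring each copy separately and processing the outcomes classically. The conclusion also survives a small amount of arbitrary noise. We prove that the rate is positive, but we do not estimate it.

The paper is organized as follows.

In Sec.\ \ref{sec:prelim} we collect the tools. In particular we derive an inequality that holds for every state without key, and we call the states satisfying it quiet.

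Sec.\ \ref{sec:quiet} contains the two main steps. Proposition \ref{prop:contraction} shows that a product vector in the kernel allows one to remove a part of the purifying system without losing the inequality. Proposition \ref{prop:pair} finds product subspaces of the kernel which divide the whole purifying system into two such parts.

In Sec.\ \ref{sec:main} we combine these steps in an induction and prove the structure theorem. Its consequences for states of low rank are derived in Sec.\ \ref{sec:low}. Examples are given in Sec.\ \ref{sec:examples}, and open problems in Sec.\ \ref{sec:open}. Two elementary lemmas are proved in the Appendix.

\section{Preliminaries}
\label{sec:prelim}

All Hilbert spaces are complex and finite-dimensional. States need not be normalized, and $K_D$ always refers to the normalization. We write $\cR(T)$ for the range of an operator $T$ and $\|T\|_2$ for its Hilbert--Schmidt norm. Projectors are orthogonal.

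\subsection{Mathematics}

Let $C:V\ox W\to E$ be a linear map. We write $C(x,y)=C(x\ox y)$ for vectors, and $C(V_0,W_0)=C(V_0\ox W_0)$ for subspaces. Denote by $m(C)$ and $n(C)$ the codimensions of the subspaces
\begin{equation}
\label{eq:kernels}
\{x\in V:C(x,W)=0\}\quad\mbox{and}\quad\{y\in W:C(V,y)=0\}.
\end{equation}
Both numbers are determined by the space of linear maps $\{C(\cdot,y):y\in W\}$. Indeed $n(C)$ is its dimension, and $m(C)$ is the codimension of the common kernel of its members. We put
\[
\mu(C)=m(C)+n(C)-1\quad\mbox{if }C\ne0,\qquad \mu(0)=0 .
\]

Let $Z(C)\subseteq E$ be the Zariski closure of the set of all vectors $C(x,y)$. It is an irreducible cone which spans $\cR(C)$. Its dimension is the generic rank of the differential of $(x,y)\mapsto C(x,y)$, so that
\[
\nu(C):=\dim Z(C)=\max_{a,b}\ \dim\big(C(a,W)+C(V,b)\big).
\]
For this and the other basic facts on varieties that we use, see \cite{harris}. If $C\ne0$, then for generic $a,b$ both subspaces on the right contain the nonzero vector $C(a,b)$. Hence $\nu(C)\le\mu(C)$. Each of the conditions $\mu(C)\le d$ and $\nu(C)\le d$ defines a Zariski closed set of maps $C$.

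A {\em resolution} of $E$ is a finite family of projectors $P_i$ whose sum is the identity of $E$. Since $Z(C)$ is contained in the product of the varieties $Z(P_iC)$, every resolution satisfies
\begin{equation}
\label{eq:subadd}
\nu(C)\le\sum_i\nu(P_iC)\le\sum_i\mu(P_iC).
\end{equation}

The next two lemmas are proved in the Appendix.

\begin{lemma}
\label{le:polar}
Let $f,g:\Theta\to E$ be regular maps on an irreducible variety. If $f(\theta)\perp g(\theta)$ for all $\theta$, then $f(\theta)\perp g(\theta')$ for all $\theta,\theta'$.
\end{lemma}

\begin{lemma}
\label{le:sqrt}
Let $S,G\ge0$ and let $P$ be the projector onto $\ker S$. As $s\to0^+$, we have
\[
(S+sG)^{1/2}=S^{1/2}+\sqrt s\,(PGP)^{1/2}+o(\sqrt s).
\]
\end{lemma}

We also need Rado's theorem on independent transversals, in its defect form \cite[Sec.\ 11.2]{oxley}.

\begin{theorem}
\label{thm:rado}
Let $S_1,\ldots,S_l$ be subsets of a vector space of dimension $d$. Suppose that, for every $K\subseteq\{1,\ldots,l\}$, the union of the $S_j$ with $j\in K$ spans at least $d-l+|K|$ dimensions. Then the space has a basis whose members are taken from sets $S_j$ with distinct indices.
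\end{theorem}

\subsection{Quantum information}

If $\sigma$ can be produced from $\rho$ with nonzero probability by local operations and classical communication (LOCC), then $K_D(\rho)=0$ implies $K_D(\sigma)=0$. This applies to every {\em local filtering} $\sigma=(A\ox B)\rho(A\ox B)^\dag\ne0$. Distillable states have a key, and separable states have none \cite{hhho05}. We shall use two further results.

{\em The Devetak--Winter bound} \cite{dw05}. Suppose that the two parties hold independent copies of classical variables $K$ and $L$, and the eavesdropper holds the corresponding quantum systems $E$. Then a key can be distilled at the rate $H(K|E)-H(K|L)$, if this is positive.

{\em The quantum Chernoff lower bound} \cite{ns09}. Let $\pi_n$ be the least probability of error in distinguishing the normalized, equally likely states $\sigma_0^{\ox n}$ and $\sigma_1^{\ox n}$. Then
\[
\liminf_{n\to\infty}\pi_n^{1/n}\ge\inf_{0<s<1}\tr\sigma_0^{1-s}\sigma_1^s .
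\]

Write a state as $\rho=C^\dag C$ with $C:\cH_A\ox\cH_B\to E$. Then $\ker C=\ker\rho$, and the local ranks of $\rho$ are $m(C)$ and $n(C)$. For any linear map $C:V\ox W\to E$ and operators $X$ on $V$ and $Y$ on $W$, put
\[
\omega_C(X,Y)=C(X\ox Y)C^\dag,\qquad p_C(X,Y)=\tr\omega_C(X,Y).
\]
The vector $\sum_j C^\dag\ket j\ox\ket j$ purifies $\rho$. If measurement outcomes with effects $X$ and $Y$ occur, then the purifying system is left in the non-normalized state $\omega_C(X,Y)^T$. The transposition affects none of the quantities below, and we omit it.

\begin{definition}
\label{df:quiet}
The map $C$ is {\em quiet} if
\begin{equation}
\label{eq:quiet}
\tr\big[\omega_C(X_0,Y_0)^{1/2}\,\omega_C(X_1,Y_1)^{1/2}\big]
\le\sqrt{p_C(X_0,Y_1)\,p_C(X_1,Y_0)}
\end{equation}
for all positive semidefinite $X_0,X_1$ on $V$ and $Y_0,Y_1$ on $W$. The state $\rho=C^\dag C$ is {\em quiet} if $C$ is quiet.
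\end{definition}

Two choices of $C$ for the same state differ by an isometry between their ranges, so the choice does not matter. Taking $C=\rho^{1/2}$, we see that the quiet states form a closed set.

The following criterion is an application of Maurer's advantage distillation \cite{maurer}. Its classical form, with the balanced strings used below, appears in \cite{ggk20}. The role of the quantum Chernoff bound in such protocols is known from \cite{slt22}. We include a proof of the version that we need.

\begin{proposition}
\label{prop:criterion}
If $K_D(\rho)=0$, then $\rho$ is quiet.
\end{proposition}

\begin{proof}
Let $\rho$ be normalized, and suppose that (\ref{eq:quiet}) fails. After rescaling, we have $X_0+X_1\le I$ and $Y_0+Y_1\le I$. Put $p_{ij}=p_C(X_i,Y_j)$. The left side of (\ref{eq:quiet}) is nonzero, so $p_{00},p_{11}>0$. With $\tau_i=\omega_C(X_i,Y_i)/p_{ii}$, our assumption reads
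\[
\eta:=\frac{p_{01}p_{10}}{p_{00}p_{11}}<q:=\big(\tr\tau_0^{1/2}\tau_1^{1/2}\big)^2\le1 .
\]

On each of $2n$ copies of $\rho$, the first party performs the measurement $\{X_0,X_1,I-X_0-X_1\}$. She accepts if her string of outcomes is $0101\cdots01$ or $1010\cdots10$, and she lets $K$ be its first symbol. The second party obtains $L$ in the same way from $Y_0,Y_1$. They announce only whether they accept. We condition on the event that both accept, which has positive probability.

The bit $K$ is then uniform, and $L$ differs from it with probability $\epsilon=\eta^n/(1+\eta^n)$, independently of the value of $K$. Hence $H(K|L)$ is the binary entropy of $\epsilon$, which is $O(n\eta^n)$.

If $K=L=i$, the eavesdropper holds $\sigma_i^{\ox n}$, where $\sigma_0=\tau_0\ox\tau_1$ and $\sigma_1=\tau_1\ox\tau_0$. Put $g(s)=\tr\tau_0^{1-s}\tau_1^s$. Expanding in eigenbases of $\tau_0,\tau_1$ and applying the Cauchy--Schwarz inequality, we get
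\[
\tr\sigma_0^{1-s}\sigma_1^s=g(s)g(1-s)\ge g(1/2)^2=q .
\]
Therefore $\liminf\pi_n^{1/n}\ge q$. Telling the eavesdropper whether $K=L$ does not increase $H(K|E)$. Moreover, the conditional entropy of a classical variable is at least its conditional min-entropy, which is minus the logarithm of the optimal guessing probability \cite{krs09}. It follows that
\[
H(K|E)\ge-(1-\epsilon)\log_2(1-\pi_n)\ge\pi_n/2 .
\]
Since $\eta<q$, we have $H(K|E)>H(K|L)$ for large $n$. Fix such an $n$ and apply the Devetak--Winter bound to the accepted blocks. This gives $K_D(\rho)>0$.
\end{proof}

\section{Quiet maps}
\label{sec:quiet}

Throughout this section $C:V\ox W\to E$ is quiet. Definition \ref{df:quiet} is symmetric in $V$ and $W$. It is also clear that $C(A\ox B)$ is quiet for any linear maps $A$ into $V$ and $B$ into $W$.

\subsection{Product vectors in the kernel}

For PPT states the following property is familiar, and it is used repeatedly in \cite{cd13}.

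\begin{lemma}
\label{le:orth}
If $C(a,b)=0$, then $C(a,W)\perp C(V,b)$.
\end{lemma}

\begin{proof}
In (\ref{eq:quiet}) take $X_0=\proj a$, $X_1=\proj x$, $Y_0=\proj y$ and $Y_1=\proj b$. The right side is zero. The left side vanishes only if $C(a,y)\perp C(x,b)$.
\end{proof}

We call subspaces $V_0\subseteq V$ and $W_0\subseteq W$ a {\em null pair} if $C(V_0,W_0)=0$. By the lemma, we then have $C(V_0,W)\perp C(V,W_0)$.

\begin{proposition}
\label{prop:contraction}
Let $(V_0,W_0)$ be a null pair, and let $P$ be the projector onto $C(V_0,W)^\perp$. For every $w\in W$, the restriction of $PC$ to $V\ox(W_0+\bC w)$ is quiet.
\end{proposition}

\begin{proof}
The maps $PC$ and $C$ agree on $V\ox W_0$. So we may assume that $w$ is a unit vector orthogonal to $W_0$. Let $\Pi$ be the projector onto $V_0$, and $R$ the projector onto $W_0^\perp$. Then
\begin{equation}
\label{eq:R}
C(\Pi\ox I)=C(\Pi\ox R),\qquad (I-P)C=(I-P)C(I\ox R).
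\end{equation}

We have to prove (\ref{eq:quiet}) for $PC$ when $Y_0$ and $Y_1$ are supported on $W_0+\bC w$. By continuity we may assume that both numbers $\bra wY_j\ket w$ are positive. Since both sides of (\ref{eq:quiet}) are homogeneous of degree $1/2$ in $Y_1$, we may assume that these numbers are equal. This means that
\begin{equation}
\label{eq:RYR}
RY_0R=RY_1R .
\end{equation}
Condition (\ref{eq:RYR}) is preserved when we add $\delta I$ to both operators. By continuity again, it suffices to prove (\ref{eq:quiet}) for $PC$ and all positive definite $Y_0,Y_1$ on $W$ which satisfy (\ref{eq:RYR}). Fix such a pair.

For fixed $Y_0,Y_1$ and any linear map $D$ on $V\ox W$, inequality (\ref{eq:quiet}) holds for $D$ and all $X_0,X_1\ge0$ if and only if
\begin{equation}
\label{eq:additive}
p_D(X_0-X_1,Y_0-Y_1)\le
\big\|\omega_D(X_0,Y_0)^{1/2}-\omega_D(X_1,Y_1)^{1/2}\big\|_2^2
\end{equation}
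for all $X_0,X_1\ge0$. Indeed, after expansion, (\ref{eq:additive}) is (\ref{eq:quiet}) with the geometric mean on the right replaced by the arithmetic mean. The geometric mean is recovered by substituting $\lambda X_0,\lambda^{-1}X_1$ for $X_0,X_1$ and taking the infimum over $\lambda>0$.

We apply (\ref{eq:additive}) to $D=C$ and the operators $\Pi+sX_0$ and $\Pi+sX_1$, where $s>0$. By (\ref{eq:R}) and (\ref{eq:RYR}), we have $p_{(I-P)C}(X,Y_0-Y_1)=0$ for every $X$. Hence the left side is equal to
\[
s\,p_C(X_0-X_1,Y_0-Y_1)=s\,p_{PC}(X_0-X_1,Y_0-Y_1).
\]
The same two equations show that $S:=\omega_C(\Pi,Y_j)$ does not depend on $j$. As $Y_j>0$, its range is $C(V_0,W)$, so $P$ is the projector onto $\ker S$. Lemma \ref{le:sqrt} gives
\[
\omega_C(\Pi+sX_j,Y_j)^{1/2}
=S^{1/2}+\sqrt s\,\omega_{PC}(X_j,Y_j)^{1/2}+o(\sqrt s),\qquad j=0,1 .
\]
Thus the right side is equal to
\[
s\,\big\|\omega_{PC}(X_0,Y_0)^{1/2}-\omega_{PC}(X_1,Y_1)^{1/2}\big\|_2^2+o(s).
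\]
Dividing by $s$ and letting $s\to0$, we obtain (\ref{eq:additive}) for $D=PC$.
\end{proof}

The projector $P$ acts on the purifying system, so passing from $C$ to $PC$ is not a local operation. This is why the proposition can distinguish quiet states from PPT states. The smallest case already shows how it is used.

\begin{example}
{\rm $(M=N=3)$ Let $\rho=C^\dag C$ be a PPT entangled state of rank four, with $\dim E=4$. Its range contains no product vector and its kernel contains exactly six \cite{cd11,cd11jmp}. Let $a\ox b$ be one of them, and suppose that $\rho$ is quiet. The subspaces $C(a,\cH_B)$ and $F=C(\cH_A,b)$ are orthogonal and two-dimensional. If $P$ is the projector onto $F$, then
\[
PC(x,y)=B_y\,C(x,b),
\]
where the operator $B_y$ on $F$ depends linearly on $y$ and $B_b=I$.

By Proposition \ref{prop:contraction}, Lemma \ref{le:orth} applies to $PC$ on $\cH_A\ox(\bC b+\bC y)$. It says that every eigenvector of $B_y$, with eigenvalue $\lambda$, is orthogonal to $\cR(B_y-\lambda I)$. So every $B_y$ is normal. A complex linear space of normal operators has a common orthonormal eigenbasis. If $e$ belongs to this basis, then $\bra eC(x,y)$ is a product of a linear form in $x$ and a linear form in $y$. Thus $C^\dag e$ is a product vector in $\cR(\rho)$, a contradiction. Hence $K_D(\rho)>0$. \hfill$\square$}
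\end{example}

\subsection{Splitting pairs}

In general the two subspaces in Lemma \ref{le:orth} do not span $\cR(C)$, and we have to work with larger null pairs. For a null pair $(V_0,W_0)$, let $C'$ and $C''$ be the restrictions of $C$ to $V_0\ox W$ and $V\ox W_0$, respectively. Their ranges are orthogonal. Hence $Z(C')+Z(C'')$ is a closed variety of dimension $\nu(C')+\nu(C'')$. For $a\in V_0$ and $b\in W_0$ we have
\[
C(a,y)+C(x,b)=\lim_{t\to0}t^{-1}C(a+tx,b+ty),
\]
and therefore
\begin{equation}
\label{eq:ZZ}
Z(C')+Z(C'')\subseteq Z(C).
\end{equation}

\begin{definition}
A null pair is a {\em splitting pair} if $C'\ne0$, $C''\ne0$ and $\nu(C')+\nu(C'')=\nu(C)$.
\end{definition}

Since $Z(C)$ is irreducible, the last condition is equivalent to equality in (\ref{eq:ZZ}). So for a splitting pair, with $P$ as in Proposition \ref{prop:contraction}, we have
\begin{equation}
\label{eq:split}
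\cR(C)=\cR(C')\oplus\cR(C''),\qquad Z(PC)=Z(C'').
\end{equation}

\begin{lemma}
\label{le:finite}
Only finitely many distinct subspaces occur among $W_a:=\{y\in W:C(a,y)=0\}$, $a\in V$.
\end{lemma}

\begin{proof}
The space $V$ is a finite union of smooth, connected, locally closed subvarieties on each of which $\dim W_a$ is constant. On each of them, $a\mapsto W_a$ is a holomorphic map into a Grassmannian. Let $a(t)$ be a holomorphic arc in one of these subvarieties, and let $b(t)\in W_{a(t)}$ be holomorphic. Differentiation gives $C(\dot a,b)+C(a,\dot b)=0$. The two terms are orthogonal by Lemma \ref{le:orth}, so both vanish and $\dot b\in W_a$. Thus the map has zero differential, and it is constant.
\end{proof}

\begin{proposition}
\label{prop:pair}
If $\nu(C)<\mu(C)$, then $C$ has a splitting pair.
\end{proposition}

\begin{proof}
We may replace $V$ and $W$ by the orthogonal complements of the subspaces (\ref{eq:kernels}), because a splitting pair for this restriction is also one for $C$. The hypothesis now reads $\nu(C)\le\dim V+\dim W-2$.

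Let $e$ be any nonzero value of the map $(x,y)\mapsto C(x,y)$. The fibre over $e$ has dimension at least two. Hence the points $([x],[y])$ for which $C(x,y)$ is a nonzero multiple of $e$ form a locally closed subset of positive dimension in the product of the projective spaces of $V$ and $W$. Choose an irreducible curve in this subset and take its closure. On the resulting projective curve we have $C(x,y)\in\bC e$. The hyperplane section $\bra eC(x,y)=0$ meets the curve but does not contain it.

Parametrize a branch of the curve at a point of intersection. After rescaling, we obtain convergent power series $a(t)=\sum t^ia_i$ and $b(t)=\sum t^jb_j$ such that
\begin{equation}
\label{eq:arc}
C(a(t),b(t))=t^ke,\qquad k\ge1,\quad a_0\ne0,\quad b_0\ne0 .
\end{equation}

We claim that $C(a_i,b_j)=0$ whenever $i+j<k$. Let $l<k$, and assume that this is true for $i+j<l$. If $i+j=i'+j'=l$ and $i<i'$, then $C(a_i,b_{j'})=0$. So $C(a_i,b_j)\perp C(a_{i'},b_{j'})$ by Lemma \ref{le:orth}. Thus the coefficient of $t^l$ in (\ref{eq:arc}) is a vanishing sum of pairwise orthogonal vectors. They must all be zero, and the claim follows by induction.

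In particular, $\tilde b(t)=\sum_{j<k}t^jb_j$ takes its values in $W_0:=W_{a_0}$. The claim and (\ref{eq:arc}) give
\begin{equation}
\label{eq:e}
e=C(a_0,b_k)+\lim_{t\to0}t^{-k}C(a(t),\tilde b(t)).
\end{equation}
Put $V_0=\{x:C(x,W_0)=0\}$. Then $(V_0,W_0)$ is a null pair with $a_0\in V_0$ and $b_0\in W_0$, so $C'\ne0$ and $C''\ne0$. Equation (\ref{eq:e}) shows that $e\in Z(C')+Z(C'')$.

By Lemma \ref{le:finite}, only finitely many pairs $(V_0,W_0)$ arise as $e$ varies. Hence $Z(C)$ is covered by finitely many of the closed sets $Z(C')+Z(C'')$. Being irreducible, it is contained in one of them. The corresponding pair gives equality in (\ref{eq:ZZ}).
\end{proof}

\section{States having no secret key}
\label{sec:main}

We now show that for a quiet map some resolution gives equality in (\ref{eq:subadd}). Proposition \ref{prop:contraction} handles only one vector $w$ at a time, whereas we need a single resolution for all $w$. For this reason we carry out the induction for families of maps.

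\begin{proposition}
\label{prop:family}
Let $C_\theta:V\ox W\to E$ be quiet maps depending regularly on a point $\theta$ of an irreducible quasi-projective variety $\Theta$. Put $\nu=\max_\theta\nu(C_\theta)$. Then there is a resolution $(P_i)$ of $E$ such that
\begin{equation}
\label{eq:family}
\sum_i\mu(P_iC_\theta)\le\nu\qquad\mbox{for all }\theta\in\Theta .
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $\dim E$, with $V$, $W$ and $\Theta$ arbitrary. If $\mu(C_\theta)\le\nu$ for all $\theta$, we take the trivial resolution. This includes the case $\dim E\le1$.

For a fixed resolution, the inequality in (\ref{eq:family}) is a closed condition on $\theta$. So it suffices to obtain it on a Zariski dense subset. After passing to a nonempty open subset of $\Theta$, we may therefore assume that $\nu=\nu(C_\theta)<\mu(C_\theta)$ for all $\theta$. By Proposition \ref{prop:pair}, each $C_\theta$ has a splitting pair.

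Consider the triples $\xi=(\theta,A,B)$, where $A$ and $B$ are operators on $V$ and $W$ such that $(\cR(A),\cR(B))$ is a splitting pair for $C_\theta$. Put
\[
C'_\xi=C_\theta(A\ox I),\qquad C''_\xi=C_\theta(I\ox B).
\]
For positive integers $\nu',\nu''$ with sum $\nu$, the conditions
\[
C_\theta(A\ox B)=0,\qquad\nu(C'_\xi)=\nu',\qquad\nu(C''_\xi)=\nu''
\]
define a locally closed set of triples. The projections of these finitely many sets cover $\Theta$. Hence one of the sets has an irreducible component $\Xi$ whose projection to $\Theta$ is dense. We fix $\Xi$ and the corresponding $\nu',\nu''$.

For each $\xi\in\Xi$, the ranges of $C'_\xi$ and $C''_\xi$ are orthogonal. By Lemma \ref{le:polar}, the ranges of $C'_\xi$ and $C''_{\xi'}$ are orthogonal for all $\xi,\xi'\in\Xi$. So there is an orthogonal decomposition $E=F'\oplus F''$, independent of $\xi$, such that
\[
\cR(C'_\xi)\subseteq F',\qquad\cR(C''_\xi)\subseteq F''.
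\]
Both summands are nonzero. Let $Q$ be the projector onto $F''$. By (\ref{eq:split}), $Q$ agrees on $\cR(C_\theta)$ with the projector onto $\cR(C'_\xi)^\perp$, and $\nu(QC_\theta)=\nu''$.

For $(\xi,w)\in\Xi\times W$, define $D_{\xi,w}:V\ox(W\oplus\bC)\to F''$ by
\[
D_{\xi,w}\big(x,(y,\lambda)\big)=QC_\theta(x,By+\lambda w).
\]
These maps are quiet by Proposition \ref{prop:contraction}, and $\nu(D_{\xi,w})\le\nu(QC_\theta)=\nu''$. The variety $\Xi\times W$ is irreducible, and $\dim F''<\dim E$. The induction hypothesis thus provides a resolution $(P''_i)$ of $F''$ such that, for all $\xi$ and $w$,
\begin{equation}
\label{eq:sandwich}
\nu''\le\sum_i\mu(P''_iC''_\xi)\le\sum_i\mu(P''_iD_{\xi,w})\le\nu''.
\end{equation}
Here the first inequality is (\ref{eq:subadd}). The second holds term by term, because $C''_\xi$ is the restriction of $D_{\xi,w}$ to $\lambda=0$, and restriction increases neither $m$ nor $n$.

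Equality must hold throughout (\ref{eq:sandwich}), and so $n(P''_iC''_\xi)=n(P''_iD_{\xi,w})$ for each $i$. In other words, the linear map $P''_iC_\theta(\cdot,w)$ is one of the maps $P''_iC''_\xi(\cdot,y)$. As this holds for every $w$, the maps $P''_iC_\theta$ and $P''_iC''_\xi$ determine the same space of linear maps on $V$. Hence they have the same $\mu$, and
\[
\sum_i\mu(P''_iC_\theta)=\nu''
\]
for every $\theta$ in the projection of $\Xi$.

Interchanging the roles of $V$ and $W$, we obtain a resolution $(P'_j)$ of $F'$ with $\sum_j\mu(P'_jC_\theta)=\nu'$ for the same $\theta$. The projectors $P'_j$ and $P''_i$ together form a resolution of $E$. It satisfies (\ref{eq:family}) on a dense subset of $\Theta$, as required.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Let $\rho$ be a bipartite state with $K_D(\rho)=0$ or, more generally, a quiet state. Then $\rho=\rho_1+\cdots+\rho_k$, where $\rho_i$ is an $M_i\times N_i$ state of rank $r_i$ and the following assertions hold.

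(i) $r_1+\cdots+r_k=\rank\rho$.

(ii) $r_i\ge M_i+N_i-1$ for each $i$.

(iii) For each $i$ there are operators $A_i$ on $\cH_A$ and $B_i$ on $\cH_B$ such that $\rho_i=(A_i\ox B_i)\rho(A_i\ox B_i)^\dag$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:criterion}, $\rho$ is quiet. Write $\rho=C^\dag C$ with $C:\cH\to E$ surjective. Apply Proposition \ref{prop:family} to the single map $C$. In view of (\ref{eq:subadd}), we obtain a resolution by nonzero projectors $P_1,\ldots,P_k$ such that
\begin{equation}
\label{eq:tight}
\nu(C)=\sum_i\mu(P_iC),\qquad\nu(P_iC)=\mu(P_iC)\quad\mbox{for each }i .
\end{equation}
Put $\rho_i=C^\dag P_iC$. Then $r_i=\rank P_i$, which gives (i). Moreover $r_i\ge\nu(P_iC)=M_i+N_i-1$, which is (ii).

To prove (iii), let $U_j\subseteq\cH_A$ and $U'_j\subseteq\cH_B$ be the ranges of the two reduced operators of $\rho_j$. For a nonempty set $J$ of indices, put $P_J=\sum_{j\in J}P_j$. Apply (\ref{eq:subadd}) to the resolution consisting of $P_J$ and the $P_j$ with $j\notin J$. Comparison with (\ref{eq:tight}) gives $\mu(P_JC)\ge\sum_{j\in J}\mu(P_jC)$. As $C^\dag P_JC=\sum_{j\in J}\rho_j$, this says that
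\begin{equation}
\label{eq:hall}
\Big(\sum_{j\in J}M_j-\dim\sum_{j\in J}U_j\Big)+
\Big(\sum_{j\in J}N_j-\dim\sum_{j\in J}U'_j\Big)\le|J|-1 .
\end{equation}

Let $L$ be the vector space of all tuples $(u_1,\ldots,u_k;u'_1,\ldots,u'_k)$ such that
\[
u_j\in U_j,\qquad u'_j\in U'_j,\qquad\sum_ju_j=0,\qquad\sum_ju'_j=0 .
\]
The left side of (\ref{eq:hall}) is the dimension of the subspace $L_J$ defined by $u_j=0$ and $u'_j=0$ for all $j\notin J$.

Fix $i$. For $j\ne i$, let $S_j\subseteq L^*$ consist of the linear functions of $u_j$ together with the linear functions of $u'_j$. Let $K$ be a set of indices not containing $i$, and let $J$ be its complement in $\{1,\ldots,k\}$. The annihilator of the union of the $S_j$, $j\in K$, is $L_J$. By (\ref{eq:hall}), this union spans at least $\dim L-(k-1)+|K|$ dimensions. Hence Theorem \ref{thm:rado} gives a basis of $L^*$ taken from sets $S_j$ with distinct indices.

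Let $J'$ be the set of indices $j$ which contribute a function of $u_j$ to this basis, and let $J''$ be the set of all other indices different from $i$. A tuple in $L$ with $u_j=0$ for $j\in J'$ and $u'_j=0$ for $j\in J''$ is annihilated by the basis, so it is zero. Applying this to the tuples in which all $u'_j$ vanish, and then to those in which all $u_j$ vanish, we get
\[
U_i\cap\sum_{j\in J''}U_j=0,\qquad U'_i\cap\sum_{j\in J'}U'_j=0 .
\]
Choose $A_i$ to be the identity on $U_i$ and zero on the $U_j$ with $j\in J''$. Choose $B_i$ to be the identity on $U'_i$ and zero on the $U'_j$ with $j\in J'$. Since $\cR(\rho_j)\subseteq U_j\ox U'_j$, the filter $A_i\ox B_i$ fixes $\rho_i$ and annihilates all other summands. This proves (iii).
\end{proof}

By (iii), the summands inherit from $\rho$ every property preserved by local filtering. In particular, they are PPT if $\rho$ is PPT, and they have no key if $\rho$ has none.

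\section{States of rank at most $M+N-2$}
\label{sec:low}

\subsection{Extreme states}

\begin{theorem}
\label{thm:extreme}
If $\rho\in\cE_r^{M,N}$ and $r\le M+N-2$, then $K_D(\rho)>0$. The same is true for all states sufficiently close to $\rho$.
\end{theorem}

\begin{proof}
Suppose that $\rho$ is quiet, and decompose it as in Theorem \ref{thm:main}. By (ii) we have $k\ge2$. The summands are PPT by (iii), and by (i) none of them is proportional to $\rho$. This contradicts the extremality of $\rho$. Since the quiet states form a closed set, no state near $\rho$ is quiet. Now apply Proposition \ref{prop:criterion}.
\end{proof}

The theorem applies to the extreme states of rank $M+N-2$ constructed in \cite[Sec.\ VI]{cd13} for all $M,N>2$, including those which are not good.

\subsection{Good states}

The kernel of $\rho$ meets the Segre variety transversely at a product vector $a\ox b\in\ker\rho$ if and only if
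\begin{equation}
\label{eq:transv}
\ker\rho+a\ox\cH_B+\cH_A\ox b=\cH .
\end{equation}
Equivalently, $\cR(\rho)\cap(a^\perp\ox b^\perp)=0$. If $\rank\rho\le M+N-2$, then $\ker\rho$ contains a product vector, because the Segre variety has dimension $M+N-2$. So a good state of such rank has a product vector in its kernel which satisfies (\ref{eq:transv}). One such vector is all that we need.

\begin{theorem}
\label{thm:good}
Suppose that (\ref{eq:transv}) holds for some product vector $a\ox b\in\ker\rho$. Then $K_D(\rho)>0$ if and only if $\rho$ is entangled. In particular, this equivalence holds for all good states of rank at most $M+N-2$.
\end{theorem}

\begin{proof}
It suffices to show that $\rho$ is separable if it is quiet. We use the notation of the proof of Theorem \ref{thm:main}, and put $C_i=P_iC$. Then $C_i(a,b)=0$, and (\ref{eq:transv}) gives
\[
\cR(C_i)=C_i(a,\cH_B)+C_i(\cH_A,b).
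\]
Suppose that both subspaces on the right are nonzero. The map $C_i(a,\cdot)$ vanishes on $b$. It also vanishes on the subspace $\{y:C_i(\cH_A,y)=0\}$, which has codimension $N_i$ and does not contain $b$. So its rank is at most $N_i-1$. Similarly, the rank of $C_i(\cdot,b)$ is at most $M_i-1$. Then $r_i\le M_i+N_i-2$, contrary to Theorem \ref{thm:main} (ii).

Hence one of the two subspaces is zero, and $r_i\le M_i$ or $r_i\le N_i$. By Theorem \ref{thm:main} (ii), we have $N_i=1$ or $M_i=1$. Thus every $\rho_i$ is a product state.
\end{proof}

\subsection{Arbitrary states}

The last two consequences require neither extremality nor transversality.

\begin{corollary}
\label{cor:four}
A bipartite state of rank at most four has positive distillable key if and only if it is entangled.
\end{corollary}

\begin{proof}
Suppose that $\rho$ is entangled, $\rank\rho\le4$ and $K_D(\rho)=0$. Some summand $\rho_i$ in Theorem \ref{thm:main} is entangled. It has no key, and $M_i+N_i\le5$. So it is a $2\times2$, $2\times3$ or $3\times2$ state. An entangled state of this size is NPT \cite{hhh96}, and therefore distillable \cite{dclb00}. This is a contradiction.
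\end{proof}

Applied to Choi states, the corollary shows that a channel with at most four Kraus operators has positive two-way secret key capacity unless it is entanglement breaking.

\begin{corollary}
\label{cor:schmidt}
An $M\times N$ state of rank $r$ with zero distillable key has Schmidt number at most $r-\max(M,N)+1$.
\end{corollary}

\begin{proof}
We may assume that $N\ge M$. In Theorem \ref{thm:main} we have $\sum_iN_i\ge N$, and so
\[
\sum_i(M_i-1)\le\sum_i(r_i-N_i)\le r-N .
\]
Each $\rho_i$ is a sum of pure states of Schmidt rank at most $M_i\le r-N+1$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{States having a key}

Condition (\ref{eq:transv}) is a linear one, and it can be much easier to check than extremality. We illustrate this on the family {\bf GenTiles2} of UPB \cite{div03}. For the associated states, extremality was verified in \cite{cd13} only in individual cases.

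\begin{example}
{\rm $(N>M\ge3)$ Identify $\cH$ with the space of $M\times N$ matrices, with rows and columns numbered from $0$. The index $j$ is taken modulo $M$, with values in $\{0,\ldots,M-1\}$. The $j$th short tile consists of the positions $(j,j)$ and $(j+1,j)$. The $j$th long tile consists of the $N-2$ positions of row $j$ which lie in no short tile. The PPT entangled state $\rho$ associated with {\bf GenTiles2} is the projector onto the space of matrices which are constant on each tile and whose entries sum to zero.

Let $a$ and $b$ be the all-one vectors, so that $a\ox b\in\ker\rho$. A matrix in $\cR(\rho)\cap(a^\perp\ox b^\perp)$ has all its row and column sums equal to zero. Denote its values on the short and long tiles by $s_j$ and $l_j$. The last column gives $\sum_jl_j=0$. Column $j$ and row $j$ then give
\[
2s_j=l_j+l_{j+1},\qquad s_{j-1}+s_j+(N-2)l_j=0 .
\]
Hence $l_{j-1}+(2N-2)l_j+l_{j+1}=0$ for all $j$. Choosing $j$ with $|l_j|$ maximal, we see that all $l_j$ vanish, and then so do all $s_j$. Thus (\ref{eq:transv}) holds, and $K_D(\rho)>0$ by Theorem \ref{thm:good}. \hfill$\square$}
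\end{example}

\subsection{States having no key}

Let $r_0(M,N)$ be the least rank of a good entangled $M\times N$ state with zero distillable key.

\begin{theorem}
\label{thm:threshold}
$(M,N>2)$ We have $M+N-1\le r_0(M,N)\le M+N+5$.
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{thm:good}. For the upper bound we use the existence of a two-qutrit NPT state $\sigma$ of rank nine with $K_D(\sigma)=0$ \cite{faisal,blakaj}. One can take the Werner state $I-\frac{101}{301}F$, where $F$ is the swap operator; see \cite[Example 6 and Theorem 9]{jl}.

Choose vectors $a_i\in\cH_A$ and $b_i\in\cH_B$, $1\le i\le M+N-1$, such that any $M$ of the $a_i$ and any $N$ of the $b_i$ are linearly independent. Embed the two qutrits isometrically as the spans of $a_1,a_2,a_3$ and of $b_1,b_2,b_3$, and put
\[
\rho=\sigma+\epsilon\sum_{i=4}^{M+N-1}\proj{a_i}\ox\proj{b_i}.
\]
For small $\epsilon>0$ this state is NPT, and hence entangled. It can be produced from $\sigma$ by LOCC, so $K_D(\rho)=0$. Its rank is at most $9+(M+N-4)=M+N+5$.

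Suppose that a nonzero product vector $x\ox y$ lies in $\ker\rho$. All $M+N-1$ vectors $a_i\ox b_i$ belong to $\cR(\rho)$. So for each $i$ we have $x\perp a_i$ or $y\perp b_i$. The first alternative holds for at most $M-1$ indices and the second for at most $N-1$, which is impossible. Thus $\ker\rho$ contains no product vector. It follows that $\rho$ is good and has local ranks $M$ and $N$.
\end{proof}

\section{Some open problems}
\label{sec:open}

Theorem \ref{thm:threshold} leaves seven possible values for the rank at which entanglement and secrecy first differ among good states. The bound in Theorem \ref{thm:main} (ii) cannot be raised in general. It is attained by the projector onto the symmetric subspace of two qubits, which is separable. We do not know whether it is attained by an entangled state.

\textbf{Problem 1}. {\em Is $r_0(M,N)=M+N-1$? In particular, is there an entangled state of rank five with zero distillable key?}

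Our argument starts from product vectors in the kernel. Extreme states of larger rank need not have any.

\textbf{Problem 2}. {\em Is there an entangled extreme state with zero distillable key?}

The protocol of Proposition \ref{prop:criterion} rejects almost all blocks, so the rates that it gives are likely to be far from optimal.

\textbf{Problem 3}. {\em How large can $K_D$ be on $\cE_{M+N-2}^{M,N}$? Which of these states yield a key with one-way communication?}

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{le:polar}.}
Choose holomorphic coordinates $z$ near a smooth point of $\Theta$, and expand $f=\sum_\alpha f_\alpha z^\alpha$ and $g=\sum_\beta g_\beta z^\beta$. By hypothesis, the series
\[
\sum_{\alpha,\beta}\langle f_\alpha|g_\beta\rangle\,\bar z^\alpha z^\beta
\]
vanishes identically. So $f_\alpha\perp g_\beta$ for all $\alpha,\beta$. The set on which $f$ takes values in the span of the $f_\alpha$ is Zariski closed and contains a neighborhood of the chosen point. Since $\Theta$ is irreducible, this set is all of $\Theta$. The same argument applies to $g$, and the lemma follows. \hfill$\square$

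\medskip

\noindent\textbf{Proof of Lemma \ref{le:sqrt}.}
Put $D_s=s^{-1/2}\big((S+sG)^{1/2}-S^{1/2}\big)$, and choose $c\ge0$ with $G\le c^2I$. Since the square root is operator monotone,
\[
S^{1/2}\le(S+sG)^{1/2}\le(S+sc^2I)^{1/2}\le S^{1/2}+\sqrt s\,cI .
\]
Thus $0\le D_s\le cI$, and it suffices to show that every limit point $D$ of $D_s$, as $s\to0^+$, is equal to $(PGP)^{1/2}$. Squaring $S^{1/2}+\sqrt s\,D_s$, we obtain
\begin{equation}
\label{eq:Ds}
S^{1/2}D_s+D_sS^{1/2}=\sqrt s\,(G-D_s^2).
\end{equation}
In the limit, $S^{1/2}D+DS^{1/2}=0$. Written in an eigenbasis of $S$, this shows that $D=PDP$. Multiplying (\ref{eq:Ds}) by $P$ on both sides gives $PD_s^2P=PGP$. Hence $D^2=PGP$. As $D\ge0$, the proof is complete. \hfill$\square$

\end{document}
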